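\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\newtheorem{Problem}[Prop]{\bf Problem}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\numberwithin{equation}{section}

\begin{document}
\title[BOCKSTEIN THEOREM BEYOND NILPOTENT GROUPS]
{BOCKSTEIN THEOREM BEYOND NILPOTENT GROUPS AND BOCKSTEIN SPACES}
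\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cencelj, Dydak, Mitra and Vavpeti\v c proved that, for a nilpotent group $G$ and a
Bockstein space $X$, the inequality $\dim_GX\le1$ is detected by the Bockstein basis
$\sigma(G)$. We give a criterion that needs no hypothesis on the space, and we determine
all groups for which their theorem is true. For this purpose $\sigma(G)$ is defined for
every group, along with an explicit countable Abelian group $G^\sharp$ having the same
basis. There are three principal theorems.

\begin{Thm}
Let $X$ be any metrizable space and let $G$ be nilpotent, or merely hypercentral. Then
$\dim_GX\le1$ if and only if $\dim_{\Ab(G)}X\le1$ and $\dim_{\Z/p^\infty}X\le1$ for each
prime $p$ which is the order of an element of $G$.
\end{Thm}

\begin{Thm}
Let $G$ be any group. The conditions $\dim_GX\le1$ and
$\sup\{\dim_HX\mid H\in\sigma(G)\}\le1$ are equivalent for all finite-dimensional
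Bockstein spaces if and only if each nontrivial quotient of $G$ receives a nontrivial
homomorphism from $\Ab(G)^\sharp$, and $\widetilde H_*(G;H)=0$ for each divisible
Bockstein group $H\notin\sigma(G)$. They are equivalent for all Bockstein spaces if and
only if the $K(G^\sharp,1)$-nullification of $K(G,1)$ is contractible.
\end{Thm}

\begin{Thm}
Let $K$ and $L$ be connected CW complexes with $K$ countable. Then $X\tau K$ implies
$X\tau L$ for all metrizable $X$ if and only if the $K$-nullification of $L$ is
contractible.
\end{Thm}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $X$ is a nonempty metrizable space and a {\it complex} is a connected pointed
CW complex. The relation $X\tau L$ says that $L$ is an absolute extensor of $X$. It
depends only on the homotopy type of the complex or ANR $L$, because a map homotopic to an
extendable one is extendable. For an Abelian group $A$ one has $\dim_AX\le n$ exactly when
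$X\tau K(A,n)$. Following Dranishnikov and Repov\v s \cite{DR}, for an arbitrary group $G$
we write $\dim_GX\le1$ if $X\tau K(G,1)$.

Let $\Ab(G)$ be the abelianization of $G$. For Abelian $A$, let $\Tor(A)$ and $\Tor_p(A)$
be its torsion and $p$-torsion subgroups, and put $F(A)=A/\Tor(A)$. The {\it Bockstein
groups} are $\Q$, $\Z/p^\infty$, $\Z/p$ and $\Z_{(p)}$; those of the first two kinds are
divisible. We use the maximal Bockstein basis $\sigma(A)$ of \cite{CDMV1}. It contains
\begin{itemize}
\item $\Q$ when $F(A)\ne0$,
\item $\Z/p^\infty$ when $A$ is not uniquely $p$-divisible,
\item $\Z/p$ when $A\ne pA$,
\item $\Z_{(p)}$ when $F(A)\ne pF(A)$, that is, when $A\otimes\Z/p^\infty\ne0$.
\end{itemize}
{\it Bockstein spaces} are the spaces on which $\dim_AX$ is the supremum of $\dim_HX$ over
$H\in\sigma(A)$ for every Abelian $A$. By Bockstein's theorem they include all compacta.
Cencelj, Dydak, Mitra and Vavpeti\v c defined $\sigma(G)$ for nilpotent groups and
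obtained the following result.

\begin{Thm}[{\cite[Theorem 4.7]{CDMV1}}]\label{Old}
For every nilpotent group $G$ and every Bockstein space $X$,
\begin{equation}\label{star}
\dim_GX\le1\iff \dim_HX\le1\ \text{ for all }H\in\sigma(G).
\end{equation}
\end{Thm}

Its two hypotheses raise two questions:
\begin{enumerate}
\item What holds on an arbitrary metrizable space?
\item For which groups is \eqref{star} true?
\end{enumerate}

On general spaces \eqref{star} fails already for $G=\Z$, by an example of Dranishnikov,
Repov\v s and Shchepin \cite{DRS}. We show that no countable list of test groups repairs
this (Corollary \ref{NoBasis}). What can be hoped for is a reduction to Abelian
coefficients, and Theorem \ref{Hyper} provides one. Outside Bockstein spaces such a
reduction was known for nilpotent $G$ when $\Ab(G)$ is torsion or finitely generated
\cite{CDMV2}, and when $\dim X=2$ \cite{Mit}. As a consequence we solve Problems 1.1 and
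1.2 of \cite{CDMV2}. This frees the Cencelj--Dranishnikov theorem on nilpotent complexes
\cite{CD} from compactness.

The second question is answered by Theorems \ref{MainFin} and \ref{MainAll}. On the way we
find exactly which fundamental groups can be allowed in Dranishnikov's extension theorem
over Bockstein spaces (Theorem \ref{TameThm}). We also solve Problem 1.2 of Dydak and
Levin \cite{DL} on Moore spaces $M(A,1)$; they had settled the case of the standard
$M(\Z/m,1)$. The closest earlier results on non-nilpotent groups are due to Mitra
\cite{Mit} and concern dimension $2$. He treated finite solvable groups by attaching cells
to kill the fundamental group, an idea we use too, and he gave counterexamples among
torsion-free solvable groups.

Our main tool is Theorem \ref{Transfer}. It identifies the comparison of complexes by
their extension properties with the comparison by nullification, studied by Bousfield and
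Dror Farjoun (see \cite{Far}, and \cite{CFFS} for nilpotent spaces).

We close this section with the facts on cohomological dimension that will be needed. When
$X$ is fixed we abbreviate $\dim_AX$ to $d(A)$.

\begin{Thm}\label{Known}
Let $X$ be metrizable.
\begin{itemize}
\item[(a)] {\rm(\cite[Theorem 1.9]{DD}, see \cite[Section 1]{CDMV2})} If $F\to L\to L'$ is
a homotopy fibration of complexes, $X\tau F$ and $X\tau L'$, then $X\tau L$.
\item[(b)] {\rm(\cite{Dr1}, \cite{Dy2}, see \cite[Theorem 1.1]{DL})} If $X\tau L$, then
$d(H_n(L))\le n$ for all $n\ge1$. The converse holds if $\dim X<\infty$ and $L$ is simply
connected.
\item[(c)] {\rm(\cite[Theorems A and B]{Dy1})} For Abelian groups one has
$d(\varinjlim A_s)\le\sup d(A_s)$ and $d(A)=\max\{d(\Tor(A)),d(F(A))\}$. If $A$ is a
torsion group, then $d(A)=\sup\{d(H)\mid H\in\sigma(A)\}$.
\end{itemize}
\end{Thm}

In particular $d(\bigoplus A_s)=\sup d(A_s)$. For an exact sequence
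$0\to A'\to A\to A''\to0$ the coefficient sequence in \v Cech cohomology gives
\begin{equation}\label{ses}
d(A'')\le\max\{d(A),d(A')-1\},\qquad d(A')\le\max\{d(A),d(A'')+1\}.
\end{equation}
If $l$ is a set of primes, $\Z_l$ is the ring of fractions whose denominators have no
prime factor in $l$.

\begin{Lem}\label{Abelian}
Let $X$ be metrizable and let $A$ be an Abelian group.
\begin{itemize}
\item[(a)] $d(H)\le d(A)$ for each $H\in\sigma(A)$ which is not of the form $\Z_{(p)}$.
\item[(b)] If $A\otimes\Z/p^\infty\ne0$, $d(A)\le2$ and $d(\Q)\le1$, then
$d(\Z/p^\infty)\le1$.
\item[(c)] If $d(H)\le1$ for all divisible $H\in\sigma(A)$, then $d(A)\le2$.
\item[(d)] If $F(A)$ is $p$-divisible for all $p\notin l$, then $d(F(A))\le d(\Z_l)$.
\end{itemize}
\end{Lem}
\pf Put $F=F(A)$. For $H=\Q$, part (a) holds since $A\otimes\Q$ is a direct limit of
copies of $A$. For $H\in\sigma(\Tor(A))$ it holds by \ref{Known}(c). In the remaining
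cases $F\ne pF$, and $d(\Z/p^\infty)\le d(\Z/p)=d(F/pF)\le d(F)$ by \eqref{ses}.

Applying \eqref{ses} to
$$0\to F\to F\otimes\Q\to\bigoplus_pF\otimes\Z/p^\infty\to0$$
we get (b), and we get (c) for $F$. Part (c) for $\Tor(A)$ follows from \ref{Known}(c) and
$d(\Z/p)\le d(\Z/p^\infty)+1$. In (d), $F$ is a direct limit of free $\Z_l$-modules.
\done

\section{Null complexes}

We recall some notions from \cite[Chapter 1]{Far}. Fix a complex $K$. A complex $N$ is
{\it $K$-null} if the pointed mapping space $\Map_*(K,N)$ is weakly contractible. For
example, $K(Q,1)$ is $K$-null exactly when all homomorphisms $\pi_1(K)\to Q$ are trivial.

A map $U\to V$ between spaces of CW homotopy type, not necessarily connected, is a
{\it $K$-equivalence} if the induced map of free mapping spaces $\Map(V,N)\to\Map(U,N)$ is
a weak equivalence for all $K$-null $N$. Homotopy equivalences and projections
$V\times K\to V$ are $K$-equivalences. The class of $K$-equivalences has the
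two-out-of-three property and is closed under homotopy colimits and homotopy cobase change.
We shall combine this with Segal's theorem \cite{Se} that a paracompact space is the
homotopy colimit of the finite intersections of the members of any open cover.

By transfinitely attaching to $L$ cones over the suspensions $\Sigma^iK$, $i\ge0$, one
obtains a $K$-null complex $P_KL$, the {\it nullification} of $L$. The inclusion
$L\to P_KL$ is a $K$-equivalence. We say that $K$ {\it kills} $L$ if $P_KL$ is
contractible. Equivalently, all maps from $L$ to $K$-null complexes are null-homotopic.

\begin{Thm}[Chach\'olski \cite{Ch}]\label{Chach}
The complexes killed by $K$ form the smallest class which contains $K$, is closed under
homotopy equivalences and pointed homotopy colimits, and contains the total space of a
fibration whenever it contains the base and the fiber.
\end{Thm}

\begin{Lem}\label{Closed}
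For any metrizable $X$, the class of complexes $L$ with $X\tau L$ is closed under pointed
homotopy colimits. Consequently, if $X\tau K$ and $K$ kills $L$, then $X\tau L$.
\end{Lem}
\pf Every pointed homotopy colimit is assembled from wedges and homotopy pushouts. Indeed,
this is so for its skeleta, and the telescope of the skeleta is a homotopy pushout of
wedges. These two cases are handled by classical arguments. Let $A\subset X$ be closed.

Suppose $f$ maps $A$ to the double mapping cylinder $L_1\cup(L_0\times[0,1])\cup L_2$, and
$X\tau L_i$ for $i=0,1,2$. Extend the $[0,1]$-coordinate of $f$ to $t\colon X\to[0,1]$.
Extend $f$ over $t^{-1}(\frac12)$ with values in $L_0\times\{\frac12\}$. Then extend it
over $t^{-1}[0,\frac12]$ and $t^{-1}[\frac12,1]$ with values in the two halves, which are
homotopy equivalent to $L_1$ and $L_2$.

Suppose $f\colon A\to\bigvee L_s$ and $X\tau L_s$ for all $s$. Compose $f$ with a wedge of
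maps which are homotopic to the identity and collapse a neighborhood of the base point $*$.
The closures $A_s$ of the sets $f^{-1}(L_s\setminus\{*\})$ now form a discrete family.
Choose a discrete family of open sets $U_s\supset A_s$. Extend $f|A\cap\overline U_s$ to a
map $\overline U_s\to L_s$ sending the boundary of $U_s$ to $*$, and send the rest of $X$
to $*$.

The last assertion follows from \ref{Known}(a) and \ref{Chach}.
\done

For the converse we solve extension problems one at a time along an inverse sequence, while
keeping a given map essential. For compacta this scheme is due to Dranishnikov (see
\cite{Dr2}), Dydak and Walsh \cite{DW}, and Levin \cite{Le}, and it involves finiteness
conditions. Our stages are not compact, and a completeness argument takes the place of
those conditions. The reduction to countably many problems is in the spirit of Olszewski
\cite{Ol}.

Let $E$ be the separable infinite-dimensional Hilbert space. Each countable complex is
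homotopy equivalent to an open subset of $E$ (see \cite{BP}). In the next lemma and theorem
we use such models. For $z\in K\subset E$ put
$r(z)=\min\{1,\operatorname{dist}(z,E\setminus K)\}$.

\begin{Lem}\label{Step}
Let $Y$ be an open subset of a Hilbert space, let $C\subset Y$ be closed, and let
$f\colon C\to K$ be a map. There is an open set $Y'\subset Y\times K$ whose projection
$p\colon Y'\to Y$ is onto and satisfies the following conditions:
\begin{itemize}
\item[(a)] $p^{-1}(W)\to W$ is a $K$-equivalence for every open $W\subset Y$;
\item[(b)] $f\circ p\colon p^{-1}(C)\to K$ extends over $Y'$.
\end{itemize}
\end{Lem}
\pf Extend $f$ over an open set $U\supset C$. For $V\subset U$ let
$$T(V)=\{(y,z)\in V\times E: \|z-f(y)\|<r(f(y))\}.$$
The projection $T(V)\to V$ is a homotopy equivalence. Put
$Y'=T(U)\cup((Y\setminus C)\times K)$. Then $p^{-1}(W)$ is the union of the open sets
$T(W\cap U)$ and $(W\setminus C)\times K$, which meet in $T(W\cap U\setminus C)$. These
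three sets project by $K$-equivalences onto $W\cap U$, $W\setminus C$ and
$W\cap U\setminus C$, which proves (a). On $p^{-1}(C)=T(C)$ the map $f\circ p$ is linearly
homotopic in $K$ to the second projection, which proves (b).
\done

\begin{Thm}\label{Realization}
Let $K$ and $L$ be countable complexes. There exist a separable completely metrizable space
$X$ with $X\tau K$, a closed set $A_0\subset X$ and a map $f_0\colon A_0\to L$ with the
following property. If $N$ is $K$-null and $u\colon L\to N$ is not null-homotopic, then
$u\circ f_0$ does not extend over $X$.
\end{Thm}
\pf {\it Construction.} Regard $K$ and $L$ as open subsets of $E$ and fix a countable dense
set $E_0\subset E$. Start with the contractible open set
$$Y_0=(L\times(0,3))\cup(E\times(2,3))\subset E\times\mathbf R.$$
We define open sets $Y_{i+1}\subset Y_i\times K$ with projections
$p_i\colon Y_{i+1}\to Y_i$. Along with $Y_i$ we choose
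\begin{itemize}
\item a countable ring $R_i$ of continuous real functions on $Y_i$, closed under $\max$ and
$\min$, which contains the rational constants, the pullback of $R_{i-1}$, and the distance
functions to the points of a countable dense subset;
\item a countable set $M_i$ of maps $Y_i\to E$ which contains the pullback of $M_{i-1}$ and
all finite sums $\sum\phi_kc_k$ with $\phi_k\in R_i$, $c_k\in E_0$.
\end{itemize}
A {\it problem} on $Y_i$ is a map $Z\cup Z'\to K$, where $Z$ and $Z'$ are zero sets of
members of $R_i$, which agrees on each of $Z$, $Z'$ with some member of $M_i$. To obtain
$Y_{i+1}$, apply \ref{Step} to the pullback to $Y_i$ of one problem on some $Y_j$,
$j\le i$, and include the resulting extension in $M_{i+1}$. Each $Y_j$ carries countably
many problems, so by a diagonal enumeration we may arrange that all problems are treated.

Let $\Omega=Y_0\times E\times E\times\cdots$. For an open set $W\subset Y_i$ write
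$$[W]=W\times E\times E\times\cdots\subset\Omega,\qquad W^+=p_i^{-1}(W)\subset Y_{i+1}.$$
Put $X=\bigcap_i[Y_i]=\varprojlim Y_i$. It is a $G_\delta$-subset of $\Omega$, hence
separable and completely metrizable. Let $R$ and $M$ consist of the pullbacks to $X$ of the
members of all $R_i$ and of all $M_i$, respectively. Since the projections $X\to Y_i$ are
onto, a problem on $X$ defined by members of $R$ and $M$ comes from a problem on some
$Y_i$. Therefore:
\begin{itemize}
\item[($\dagger$)] If $Z,Z'\subset X$ are zero sets of members of $R$, and a map
$Z\cup Z'\to K$ agrees on each of $Z$, $Z'$ with some member of $M$, then it has an
extension $X\to K$ which belongs to $M$.
\end{itemize}

{\it Step 1: $X\tau K$.} Let $A\subset X$ be closed and let $f\colon A\to K$ be a map.
Extend $f$ over an open set $U\supset A$. For $x\in A$ choose an open neighborhood
$O_x\subset U$ and $c_x\in E_0$ so that $\|c_x-f(y)\|<r(f(y))$ for all $y\in O_x$. For
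$x\notin A$ let $O_x=X\setminus A$ and let $c_x\in E_0$ be arbitrary. There is
$\psi_x\colon X\to[0,1]$ in $R$ which equals $1$ near $x$ and $0$ outside $O_x$. Choose
$x_1,x_2,\dots$ so that the interiors of the sets $\psi_{x_k}^{-1}(1)$ cover $X$, and put
$$s_0=0,\quad s_k=\max\{\psi_{x_1},\dots,\psi_{x_k}\},\quad \phi_k=s_k-s_{k-1},\quad
C_k=s_k^{-1}(1).$$
The interiors of the increasing sets $C_k$ cover $X$. The function $\phi_k$ vanishes
outside $O_{x_k}$ and on $C_{k-1}$. So the $\phi_k$ form a locally finite partition of
unity. Define
$$g=\sum_k\phi_kc_{x_k},\qquad B=\{y\in X:\phi_k(y)=0\text{ whenever }x_k\notin A\}.$$
Then $A\subset B\subset U$, and $\|g(y)-f(y)\|<r(f(y))$ for $y\in B$. Thus $g(B)\subset K$
and $g|A\simeq f|A$ in $K$.

Both $C_k$ and $B\cap C_k$ are zero sets of members of $R$, and $g$ agrees on $C_k$ with a
member of $M$. Using ($\dagger$), choose inductively maps $g_k\colon X\to K$ in $M$ such
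that $g_k=g_{k-1}$ on $C_{k-1}$ and $g_k=g$ on $B\cap C_k$; here $C_0=\emptyset$. The
sequence $g_k$ is locally eventually constant, and its limit extends $g|A$. Hence $f|A$
extends over $X$.

{\it Step 2: every open set $O$ with $X\subset O\subset\Omega$ contains an open set $O'$
such that $O'\cap[W]\to[W]$ is a $K$-equivalence for all open $W\subset Y_0$.}

Let $V_i$ be the largest open subset of $Y_i$ with $[V_i]\subset O$, and put
$O'=\bigcup_i[V_i]$. Then $V_i^+\subset V_{i+1}$ and $X\subset O'$. Call an open set
$W\subset Y_i$ {\it good} if $O'\cap[W']\to[W']$ is a $K$-equivalence for all open
$W'\subset W$. Clearly $V_i$ is good. By Segal's theorem any union of good subsets of $Y_i$
is good.

We claim that $W$ is good if $W^+$ is. For every open $W\subset Y_i$ the inclusion
$[W^+]\to[W]$ is a $K$-equivalence by \ref{Step}(a). Moreover,
$$O'\cap[W]=[W\cap V_i]\cup(O'\cap[W^+]),$$
and the two open sets on the right meet in $[(W\cap V_i)^+]$. So
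$O'\cap[W^+]\to O'\cap[W]$ is a homotopy cobase change of the $K$-equivalence
$[(W\cap V_i)^+]\to[W\cap V_i]$. If $W^+$ is good, two-out-of-three shows that
$O'\cap[W]\to[W]$ is a $K$-equivalence. The same applies to open subsets of $W$, and the
claim follows.

Let $S_i$ be the complement of the largest good subset of $Y_i$. By the claim, if an open
set $W$ meets $S_i$, then $W^+$ meets $S_{i+1}$. Suppose $S_0\ne\emptyset$, and fix a
complete metric on each $Y_i$. Choose inductively open sets $W_i\subset Y_i$ meeting $S_i$
so that $\overline{p_i(W_{i+1})}\subset W_i$ and the images of $W_i$ in $Y_0,\dots,Y_i$
have diameter less than $2^{-i}$. By completeness there is a thread $(y_i)\in X$ with
$y_i\in W_i$ for all $i$. As $X\subset O'$, some $y_j$ lies in $V_j$. For large $i$ the
image of $W_i$ in $Y_j$ then lies in $V_j$, so $W_i\subset V_i$. This is impossible because
$W_i$ meets $S_i$. Therefore $Y_0$ is good.

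{\it Step 3: the map $f_0$.} Let $q\colon\Omega\to E$ and $t\colon\Omega\to(0,3)$ be the
two coordinates of $Y_0$. Put $A_0=X\cap\{t\le1\}$, $f_0=q|A_0$ and
$W=L\times(0,\frac12)$. Suppose $N$ is $K$-null, $u\colon L\to N$ is a map, and
$h\colon X\to N$ extends $u\circ f_0$.

On $S=X\cup[W]$ define a map $h'$ to be $u\circ q$ where $t<1$ and $h$ where $t>\frac12$.
We may take $N$ to be a simplicial complex. The preimages under $h'$ of the open stars of
its vertices extend to open subsets of the metrizable space $\Omega$ without changing the
nerve. A partition of unity on their union $O$ gives a map $H\colon O\to N$ with
$H|S\simeq h'$.

Take $O'\subset O$ as in Step 2. Since $O'\to\Omega$ is a $K$-equivalence and $\Omega$ is
contractible, $H|O'$ is null-homotopic. Since $O'\cap[W]\to[W]$ is a $K$-equivalence,
$H|[W]$ is null-homotopic too. But $H|[W]\simeq u\circ q$, and $q\colon[W]\to L$ is a
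homotopy equivalence. So $u$ is null-homotopic.
\done

\begin{Thm}\label{Transfer}
For a countable complex $K$ and any complex $L$ the following are equivalent:
\begin{enumerate}
\item $K$ kills $L$;
\item $X\tau K$ implies $X\tau L$ for all metrizable $X$;
\item $X\tau K$ implies $X\tau L$ for all separable completely metrizable $X$.
\end{enumerate}
\end{Thm}
\pf By \ref{Closed} only (3)$\Rightarrow$(1) needs proof. Suppose $N=P_KL$ is not
contractible. The image of an essential map from a sphere lies in a countable subcomplex
$N_0$ of $N$. The cones used to build $N$ are countable. So, enlarging $N_0$ countably many
times, we may assume that $L_0=N_0\cap L$ is connected and that $N_0$ arises from $L_0$ by
attaching some of these cones. Then $L_0\to N_0$ is a $K$-equivalence. As $N_0\to N$ is
essential, so is $L_0\to N$. Apply \ref{Realization} to $K$ and $L_0$. The map
$f_0\colon A_0\to L_0$ has no extension $X\to N$, hence none $X\to L$.
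\done

\begin{Cor}\label{NoBasis}
No countable family $\mathcal B$ of Abelian groups has the following property: for each
group $A\subset\Q$ there is $\beta(A)\subset\mathcal B$ such that, on separable metrizable
spaces of dimension at most $2$, the inequality $\dim_AX\le1$ holds if and only if
$\dim_HX\le1$ for all $H\in\beta(A)$.
\end{Cor}
\pf Take uncountably many infinite sets of primes $l_t$ with pairwise finite intersections.
Let $A_t$ be generated by the fractions $1/p$, $p\in l_t$. Then $\Hom(A_t,A_s)=0$ for
$s\ne t$. If $\mathcal B$ exists, there is a countable set $T$ with
$\bigcup_{t\in T}\beta(A_t)=\bigcup_t\beta(A_t)$. Take $s\notin T$ and
$K=S^2\vee\bigvee_{t\in T}K(A_t,1)$. Then $X\tau K$ implies $X\tau K(A_s,1)$ for separable
$X$. But $K(A_s,1)$ is $K$-null, which contradicts \ref{Transfer}.
\done

\section{Hypercentral groups}

A group is {\it hypercentral} if each of its nontrivial quotients has nontrivial center.
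All nilpotent groups are hypercentral. In a hypercentral group $G$ the elements of
$p$-power order form a normal subgroup $\Tor_p(G)$, and every nontrivial normal subgroup
meets the center $Z(G)$ nontrivially (see \cite[Chapter 12]{Ro}). The commutator
arguments in the next two lemmas go back to Gr\"un and Chernikov.

\begin{Lem}\label{Series}
A hypercentral group $G$ has a continuous ascending series of normal subgroups
$1=G_0\subset\dots\subset G_\lambda=G$ in which each factor $G_{\alpha+1}/G_\alpha$ is
central in $G/G_\alpha$ and is a quotient of $\Ab(G)$. If $\Ab(G)$ is $p$-divisible and
$\Tor_p(G)=1$, then all the factors are uniquely $p$-divisible.
\end{Lem}
\pf Suppose $Q=G/G_\alpha\ne1$. If $Q$ is Abelian, put $G_{\alpha+1}=G$. Otherwise choose
$z\in Q\setminus Z(Q)$ whose image in $Q/Z(Q)$ is central. Then $g\mapsto[g,z]$ is a
nontrivial homomorphism $Q\to Z(Q)$, and we let $G_{\alpha+1}/G_\alpha$ be its image. At
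limit ordinals take unions.

Under the additional hypotheses the factors are $p$-divisible. So it suffices to show, by
induction, that $G/G_\alpha$ has no $p$-torsion. The limit step is clear. Suppose
$Q=G/G_\alpha$ has no $p$-torsion, $B=G_{\alpha+1}/G_\alpha$, $x\in Q$ and $x^p\in B$.
Write $x^p=b^p$ with $b\in B$. As $b$ is central, $(xb^{-1})^p=1$, so $x=b$.
\done

\begin{Lem}\label{HiddenTorsion}
Let $G$ be hypercentral with $\Ab(G)$ uniquely $p$-divisible. Then $\Tor_p(G)\ne1$ if and
only if $H_2(G)\otimes\Z/p^\infty\ne0$. In that case $\Ab(G)$ is not a torsion group.
\end{Lem}
\pf Put $T=\Tor_p(G)$. If $T$ were not central, some $z\in T\setminus Z(G)$ would be
central modulo $Z(G)$. The image of the homomorphism $g\mapsto[g,z]$ would then be
nontrivial, $p$-divisible, and annihilated by the order of $z$, which is absurd. So $T$ is
central.

By \ref{Series}, $Q=G/T$ has a series with uniquely $p$-divisible Abelian factors. These
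factors have trivial reduced homology mod $p$. By the Hochschild--Serre spectral sequence
and passage to unions, so does $Q$. Hence $H_2(Q)$ is uniquely $p$-divisible. If $T=1$,
this gives $H_2(G)\otimes\Z/p^\infty=0$.

Suppose $T\ne1$. In the exact sequence $H_2(G)\to H_2(Q)\to T\to\Ab(G)$ of the central
extension the last map is trivial. We get an exact sequence $0\to C\to H_2(Q)\to T\to0$ in
which $C$ is a quotient of $H_2(G)$. It yields
$C\otimes\Z/p^\infty\cong\Tor_1^{\Z}(T,\Z/p^\infty)\cong T$, so
$H_2(G)\otimes\Z/p^\infty\ne0$. Finally, if $\Ab(G)$ were a torsion group, no factor of the
series \ref{Series} for $G$ would have $p$-torsion, and $T$ would be trivial.
\done

\begin{Thm}\label{Hyper}
For a metrizable space $X$ and a hypercentral group $G$ the following are equivalent:
\begin{enumerate}
\item $\dim_GX\le1$;
\item $\dim_{\Ab(G)}X\le1$, and $\dim_DX\le2$ for some Abelian group $D$ which maps onto
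$H_2(G)$;
\item $\dim_{\Ab(G)}X\le1$, and $\dim_{\Z/p^\infty}X\le1$ whenever $\Tor_p(G)\ne1$.
\end{enumerate}
\end{Thm}
\pf Put $A=\Ab(G)$. The implication (1)$\Rightarrow$(2) is contained in \ref{Known}(b).

(2)$\Rightarrow$(3). Let $\Tor_p(G)\ne1$. If $A$ is not uniquely $p$-divisible, use
\ref{Abelian}(a). Otherwise \ref{HiddenTorsion} shows that $D\otimes\Z/p^\infty\ne0$ and
that $A$ is not torsion. Then $d(\Q)\le1$, and \ref{Abelian}(b) applies.

(3)$\Rightarrow$(1). By \ref{Known}(a) and \ref{Closed}, the class of groups $\Gamma$ with
$\dim_\Gamma X\le1$ is closed under extensions and ascending unions. So it is enough to
prove $d(B)\le1$ for each factor $B$ of the series \ref{Series}.

Suppose $\Tor_p(B)\ne0$. If $A\ne pA$, then $d(\Tor_p(B))\le d(\Z/p)\le1$. If $A=pA$, then
$\Tor_p(B)$ is divisible, and $\Tor_p(G)\ne1$ by \ref{Series}. In this case
$d(\Tor_p(B))=d(\Z/p^\infty)\le1$. Thus $d(\Tor(B))\le1$.

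Let $C$ be the kernel of the epimorphism $F(A)\to F(B)$. As $F(B)$ is torsion-free, $C$ is
$p$-divisible whenever $F(A)$ is. Hence $\sigma(C)\subset\sigma(A)$, and $d(C)\le2$ by
parts (a) and (c) of \ref{Abelian}. Now \eqref{ses} gives $d(F(B))\le1$.
\done

The next corollary solves Problems 1.1 and 1.2 of \cite{CDMV2}. For Bockstein spaces it is
\cite[Corollaries 4.8 and 4.9]{CDMV1}.

\begin{Cor}
Let $L$ be a nilpotent complex and let $X$ be metrizable with $\dim_{H_n(L)}X\le n$ for all
$n\ge1$. Then $\dim_{\pi_n(L)}X\le n$ for all $n\ge1$. If moreover $X$ is
finite-dimensional or an ANR, then $X\tau L$.
\end{Cor}
\pf For $n\ge2$ the inequality is \cite[Theorem 0.1]{CDMV2}. For $n=1$ apply \ref{Hyper}
with $D=H_2(L)$, which maps onto $H_2(\pi_1(L))$ by Hopf's theorem. For finite-dimensional
spaces and for ANRs these inequalities imply $X\tau L$ by \cite[Theorem G]{Dy1}.
\done

\section{Bockstein basis and tame groups}

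\begin{Def}
The {\it Bockstein basis} of an arbitrary group $G$ is
$$\sigma(G)=\sigma(\Ab(G))\cup\{\Z/p^\infty\mid H_2(G)\otimes\Z/p^\infty\ne0\}.$$
Let $l=\{p\mid\Z_{(p)}\in\sigma(G)\}$. The group $G^\sharp$ is the direct sum of the
torsion groups belonging to $\sigma(G)$ and, if $\Q\in\sigma(G)$, of $\Z_l$.
\end{Def}

\begin{Rem}
If $G$ is hypercentral, then by \ref{HiddenTorsion}
$$\sigma(G)=\sigma(\Ab(G))\cup\{\Z/p^\infty\mid\Tor_p(G)\ne1\}.$$
For nilpotent groups our basis is that of \cite{CDMV1}, by Corollary 3.6 and Lemma 3.13
there. So Theorem \ref{Hyper} contains Theorem \ref{Old} and extends it to hypercentral
groups.
\end{Rem}

Directly from the definition, $\sigma(G^\sharp)=\sigma(G)$. By \ref{Known}(c) and
\ref{Abelian}(d), for every metrizable $X$ and every Abelian $B$,
\begin{equation}\label{sharp}
\sigma(B)\subset\sigma(G)\ \Longrightarrow\ \dim_BX\le\dim_{G^\sharp}X.
\end{equation}

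\begin{Def}
A group $G$ is {\it tame} if each nontrivial quotient of $G$ receives a nontrivial
homomorphism from $\Ab(G)^\sharp$. It is {\it balanced} if $\widetilde H_*(G;H)=0$ for each
divisible Bockstein group $H\notin\sigma(G)$.
\end{Def}

For a divisible Bockstein group $H$, universal coefficients show that
$\widetilde H_*(G;H)=0$ exactly when $H\notin\sigma(H_n(G))$ for all $n\ge1$. A finite
group is tame exactly when it is generated by its Sylow subgroups at the primes dividing
$|\Ab(G)|$. In particular, finite solvable groups and symmetric groups are tame.

\begin{Lem}\label{OnlyIf}
Let $G$ be balanced and let $X$ be a Bockstein space with $\dim_{\Ab(G)}X\le1$ and
$\dim_{H_2(G)}X\le2$. Then $\dim_HX\le1$ for all $H\in\sigma(G)$.
\end{Lem}
\pf This is clear for $H\in\sigma(\Ab(G))$. If $H_2(G)\otimes\Z/p^\infty\ne0$, then
$H_2(G;\Q)\ne0$, so $\Q\in\sigma(\Ab(G))$. Hence $d(\Q)\le1$, and \ref{Abelian}(b) applies.
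\done

Call a group {\it elementary} if it is $\Z/p$, $\Z/p^\infty$, or a subgroup of $\Q$.

\begin{Lem}\label{Postnikov}
Let $H$ be elementary and let $N$ be a $K(H,1)$-null complex with only finitely many
nontrivial homotopy groups. Then every homomorphism $H\to\pi_1(N)$ is trivial.
\end{Lem}
\pf Put $K=K(H,1)$. It suffices to realize the homomorphism by a pointed map $K\to N$. If
$H\subset\Q$, this is possible because $K$ has a $2$-dimensional model, a telescope of
circles. So let $H$ be $\Z/p$ or $\Z/p^\infty$.

Suppose $M$ is a simply connected $K$-null complex with $\pi_i(M)=0$ for $i>n$, where
$n\ge2$. Put $\pi=\pi_n(M)$ and consider the Postnikov fibration $K(\pi,n)\to M\to M'$. For
$j\ge0$ it gives an exact sequence
$$[\Sigma^{j+1}K,M']\to\widetilde H^{n-j}(K;\pi)\to[\Sigma^jK,M]=*.$$
The first term is trivial for $j\ge n-2$, since $\Sigma^{j+1}K$ is $(j+1)$-connected. Thus
$H^1(K;\pi)=H^2(K;\pi)=0$, and $\Hom(H,\pi)=\Ext(H,\pi)=0$. In the case $H=\Z/p^\infty$,
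the sequence $0\to\Z/p\to H\to H\to0$ gives the same vanishing for $\Z/p$. In both cases
$\pi$ is therefore uniquely $p$-divisible. It follows that $\widetilde H^*(K;\pi)=0$, and
the fibration $M\to M'\to K(\pi,n+1)$ shows that $M'$ is $K$-null.

The universal cover of $N$ is $K$-null. Descending its Postnikov tower, we find that
$\pi_i(N)$ is uniquely $p$-divisible for all $i\ge2$. The obstructions to realizing a
homomorphism lie in the groups $H^{i+1}(H;\pi_i(N))$, $i\ge2$, with twisted coefficients.
With such coefficients a finite $p$-group has no cohomology in positive degrees. By the
$\varprojlim^1$ sequence, $\Z/p^\infty$ has none in degrees above $1$. So the obstructions
vanish.
\done

\begin{Thm}\label{Extension}
Let $X$ be a finite-dimensional metrizable space and let $L$ be a complex with
$\dim_{H_n(L)}X\le n$ for all $n\ge1$. Suppose each nontrivial quotient of $\pi_1(L)$
receives a nontrivial homomorphism from some elementary group $H$ with $\dim_HX\le1$. Then
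$X\tau L$.
\end{Thm}
\pf Choose $m\ge\max\{2,\dim X\}$. Let $K$ be the wedge of $S^m$ and of the complexes
$K(H,1)$ for all elementary $H$ with $d(H)\le1$. Then $X\tau K$ by \ref{Closed}. Put
$N=P_KL$. We have $\pi_i(N)=0$ for $i\ge m$, and $\pi_1(N)$ is a quotient of $\pi_1(L)$. By
\ref{Postnikov} and the hypothesis, $N$ is simply connected.

By the Dold--Thom theorem, the infinite symmetric product $SP(L)$ is a weak product of the
complexes $K(H_n(L),n)$. So $X\tau SP(L)$. The complex $L'=SP(L)\cup_LN$ arises from
$SP(L)$ by transfinitely attaching cones over suspensions of $K$. Hence $X\tau L'$ by
\ref{Closed}.

The inclusion $N\to SP(N)$ factors through $L'$. It is split injective in homology, a
splitting being induced on homotopy groups by the natural map $SP(SP(N))\to SP(N)$.
Therefore $H_n(N)$ is a direct summand of $H_n(L')$. By the first part of \ref{Known}(b),
$d(H_n(N))\le n$ for all $n\ge1$. By the second part, $X\tau N$.

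Finally, $K\vee N$ kills $L$. Indeed, a map from $L$ to a $(K\vee N)$-null complex extends
over $N$, and the extension is null-homotopic. Thus $X\tau L$ by \ref{Closed}.
\done

The following corollary solves Problem 1.2 of \cite{DL}.

\begin{Cor}
Let $M$ be a Moore space of type $(A,1)$ with Abelian fundamental group. Then $X\tau M$ for
every finite-dimensional metrizable $X$ with $\dim_AX\le1$.
\end{Cor}
\pf The group $\Lambda^2A=H_2(A)$ is a quotient of $H_2(M)=0$, so $F(A)$ embeds in $\Q$.
Let $B\ne0$ be a quotient of $A$. If $\Tor(A)$ maps trivially to $B$, take $H=F(A)$.
Otherwise some $\Tor_p(A)$ maps nontrivially to $B$. Take $H=\Z/p^\infty$ if $\Tor_p(A)$ is
divisible, and $H=\Z/p$ if it is not. In every case $\Hom(H,B)\ne0$, and $d(H)\le1$ by
\ref{Known}(c). Apply \ref{Extension}.
\done

\section{The theorem over Bockstein spaces}

We need some of the fundamental compacta (see \cite{Dr2}). For $n\ge2$ there are compacta
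with the dimensions in the following table. With respect to all Bockstein groups not
listed, their dimension is $1$.
\begin{center}
\begin{tabular}{l|c|l}
compactum & $\dim$ & cohomological dimensions\\ \hline
$\Phi(\Q,n)$ & $n$ & $n$ for $\Q$ and for all $\Z_{(q)}$\\
$\Phi(\Z/p^\infty,n)$ & $n$ & $n$ for $\Z_{(p)}$; $n-1$ for $\Z/p$ and $\Z/p^\infty$\\
$\Phi(\Z/p,2)$ & $2$ & $2$ for $\Z_{(p)}$ and $\Z/p$
\end{tabular}
\end{center}
For $H=\Q$, $\Z/p^\infty$, $\Z/p$, $\Z_{(p)}$ let $\Phi_H$ be, respectively, $\Phi(\Q,2)$,
$\Phi(\Z/p^\infty,3)$, $\Phi(\Z/p,2)$, $\Phi(\Z/p^\infty,2)$. By Bockstein's theorem, for
every Abelian group $B$,
\begin{equation}\label{test}
\dim_B\Phi_H>1\iff H\in\sigma(B).
\end{equation}
If $H$ is divisible, each $\Phi(H,n)$ with $n\ge3$ satisfies \eqref{test} as well, and
$\dim_H\Phi(H,n)\ge n-1$. So for divisible $H$, \ref{Known}(b) gives
\begin{equation}\label{bal}
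\dim_G\Phi(H,n)\le1\text{ for all }n\ge3\ \Longrightarrow\ \widetilde H_*(G;H)=0.
\end{equation}

\begin{Lem}\label{Enlarge}
Let $G$ be a group. Every metrizable space $X$ with $\dim_{G^\sharp}X\le1$ is a closed
subspace of a Bockstein space $X'$ with $\dim_{G^\sharp}X'\le1$.
\end{Lem}
\pf Let $C$ be the topological sum of an interval, of the $\Phi_H$ for all Bockstein groups
$H\notin\sigma(G)$, and of the $\Phi(H,n)$, $n\ge3$, for the divisible ones among them. It
is a Bockstein space, and $\dim_{G^\sharp}C\le1$ by \eqref{test}.

Let $B\ne0$ be Abelian. If $\sigma(B)\subset\sigma(G)$, then $\dim_BX\le1\le\dim_BC$ by
\eqref{sharp}. If $\sigma(B)\setminus\sigma(G)$ contains a divisible group, then
$\dim_BC=\infty$. In the remaining case $\dim_BX\le2\le\dim_BC$ by \ref{Abelian}(c) and
\eqref{test}. So $X'=X\sqcup C$ has the same cohomological dimensions as $C$.
\done

\begin{Lem}\label{TwoDim}
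Suppose $G$ is not tame. Then there is a separable Bockstein space $X$ with $\dim X\le2$
and $\dim_{\Ab(G)}X\le1$ for which $\dim_GX\le1$ fails. If $G$ is countable, there is also
a separable Bockstein space $X'$ with $\dim X'\le2$, $\dim_GX'\le1$ and $\dim_BX'=\dim_BX$
for all Abelian $B$.
\end{Lem}
\pf Put $A=\Ab(G)$. Let $\Gamma=1$ or, if $G$ is countable, $\Gamma=G$. Apply
\ref{Realization} to $L=S^1$ and
$$K_\Gamma=S^2\vee K(A^\sharp,1)\vee K(\Gamma,1).$$
Let $X_\Gamma$ be the disjoint union of the resulting space and an interval. Then
$\dim X_\Gamma\le2$, $\dim_{A^\sharp}X_\Gamma\le1$ and $\dim_\Gamma X_\Gamma\le1$.

Let $\sigma'=\sigma(A)$ if $A$ is torsion. Otherwise let $\sigma'$ be $\sigma(A)$ together
with all the groups $\Z/p^\infty$. We claim that for Abelian $B\ne0$ the dimension
$\dim_BX_\Gamma$ is $1$ if $\sigma(B)\subset\sigma'$, and is $2$ otherwise.

Let $\sigma(B)\subset\sigma'$. The dimension of $X_\Gamma$ with respect to each member of
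$\sigma'$ is at most $1$. This follows from \eqref{sharp} and, for the added groups, from
\ref{Abelian}(b) applied to $\Z$. Also $\sigma(F(B))\subset\sigma(A)$. So
$\dim_BX_\Gamma\le1$ by \ref{Known}(c) and \eqref{sharp}.

Let $H\in\sigma(B)\setminus\sigma'$. Define $\widehat H$ to be the group of $p$-adic
integers if $H=\Z_{(p)}$, and $\widehat H=H$ otherwise. In each of the four cases
$$\Hom(B,\widehat H)\ne0,\qquad\Hom(A,\widehat H)=\Hom(A^\sharp,\widehat H)=0.$$
For $H=\Z_{(p)}$ this follows from
$\Hom(B,\widehat H)\cong\Hom(B\otimes\Z/p^\infty,\Z/p^\infty)$, valid for all Abelian
groups. For $H=\Z/p^\infty$, note that $A$ is then a torsion group without $p$-torsion. The
other two cases are immediate. Thus $K(\widehat H,1)$ is $K_\Gamma$-null, and some
essential map $S^1\to K(\widehat H,1)$ factors through $K(B,1)$. By \ref{Realization},
$\dim_BX_\Gamma>1$. The claim is proved.

Since $H\in\sigma'$ is equivalent to $\sigma(H)\subset\sigma'$, the claim shows that
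$X_\Gamma$ is a Bockstein space whose cohomological dimensions do not depend on $\Gamma$.

Let $Q\ne1$ be a quotient of $G$ which receives no nontrivial homomorphism from $A^\sharp$.
Then $K(Q,1)$ is $K_1$-null, and some essential map $S^1\to K(Q,1)$ factors through
$K(G,1)$. By \ref{Realization}, $\dim_GX_1\le1$ fails. Take $X=X_1$ and $X'=X_G$.
\done

The equivalence of (1) and (3) below answers \cite[Question 1.4]{Mit} for Bockstein spaces
of dimension at most $2$.

\begin{Thm}\label{TameThm}
For any group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is tame;
\item for each complex $L$ with $\pi_1(L)\cong G$ and each finite-dimensional Bockstein
space $X$, one has $X\tau L$ if and only if $\dim_{H_n(L)}X\le n$ for all $n\ge1$;
\item for each Bockstein space $X$ of dimension at most $2$, one has $\dim_GX\le1$ if and
only if $\dim_{\Ab(G)}X\le1$.
\end{enumerate}
\end{Thm}
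\pf On a Bockstein space $\Ab(G)$ and $\Ab(G)^\sharp$ give the same dimension, and the
latter is a direct sum of elementary groups. So (1)$\Rightarrow$(2) follows from
\ref{Extension} and \ref{Known}(b). Taking $L=K(G,1)$ gives (2)$\Rightarrow$(3). Lemma
\ref{TwoDim} gives (3)$\Rightarrow$(1).
\done

For instance, a finite-dimensional compactum satisfies $\dim_{S_3}X\le1$ exactly when
$\dim_{\Z/2}X\le1$ and $\dim_{\Z/3}X\le3$.

\begin{Thm}\label{MainFin}
For any group $G$, the equivalence \eqref{star} holds on all finite-dimensional Bockstein
spaces if and only if $G$ is tame and balanced.

Suppose $G$ is countable and \eqref{star} holds on these spaces with some set $\beta$ of
Bockstein groups in place of $\sigma(G)$. Then $G$ is tame and balanced, and
$\sigma(G)=\bigcup_{H\in\beta}\sigma(H)$.
\end{Thm}
\pf Let $G$ be tame and balanced, and let $X$ be a finite-dimensional Bockstein space. The
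implication ``$\Rightarrow$'' in \eqref{star} follows from \ref{Known}(b) and \ref{OnlyIf}.
Assume the right side of \eqref{star}. Then $d(\Ab(G))\le1$. As $G$ is balanced, each
divisible member of $\sigma(H_n(G))$, $n\ge1$, lies in $\sigma(G)$. So $d(H_n(G))\le2$ by
\ref{Abelian}(c), and $\dim_GX\le1$ by \ref{TameThm}.

Conversely, assume \eqref{star}. If $H\notin\sigma(G)$ is divisible, the compacta
$\Phi(H,n)$, $n\ge3$, satisfy its right side. Hence $G$ is balanced by \eqref{bal}. Let $X$
be a Bockstein space with $\dim X\le2$ and $d(\Ab(G))\le1$. Then $\dim_GX\le1$ by
\ref{OnlyIf} and \eqref{star}. So $G$ is tame by \ref{TwoDim}.

Now let $G$ be countable and let $\beta$ be as in the statement. The two spaces of
\ref{TwoDim} cannot exist, so $G$ is tame. Let $H\notin\sigma(G)$ be divisible. We check
that $\dim_{H_n(G)}\Phi_H\le n$ for all $n\ge1$. For $n=1$ this is \eqref{test}, and for
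$n\ge\dim\Phi_H$ it is automatic. The only other case is $H=\Z/p^\infty$, $n=2$, and there
it holds because $\Z_{(p)}\notin\sigma(H_2(G))$. By \ref{TameThm}, $\dim_G\Phi_H\le1$.

The compacta $\Phi_H$ and $\Phi(H,n)$, $n\ge3$, are one-dimensional with respect to the
same Bockstein groups. By the hypothesis on $\beta$, $\dim_G\Phi(H,n)\le1$ for all $n\ge3$.
So $G$ is balanced by \eqref{bal}. Thus \eqref{star} holds both with $\sigma(G)$ and with
$\beta$. By \eqref{test}, each of the sets $\sigma(G)$ and $\bigcup_{H\in\beta}\sigma(H)$
consists of the Bockstein groups $H'$ for which $\dim_G\Phi_{H'}\le1$ fails.
\done

By the second assertion, no other definition of the Bockstein basis would enlarge the class
of countable groups in \ref{MainFin} or in the next theorem.

\begin{Thm}\label{MainAll}
For any group $G$, the equivalence \eqref{star} holds on all Bockstein spaces if and only
if $K(G^\sharp,1)$ kills $K(G,1)$.
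\end{Thm}
\pf On a Bockstein space the right side of \eqref{star} says that $\dim_{G^\sharp}X\le1$.
Assume \eqref{star}. By \ref{Enlarge}, $\dim_{G^\sharp}X\le1$ implies $\dim_GX\le1$ for all
metrizable $X$. As $G^\sharp$ is countable, \ref{Transfer} shows that $K(G^\sharp,1)$ kills
$K(G,1)$.

Conversely, suppose $K(G^\sharp,1)$ kills $K(G,1)$. Then ``$\Leftarrow$'' in \eqref{star}
holds by \ref{Closed}. Applying it to the compacta $\Phi(H,n)$ and using \eqref{bal}, we
see that $G$ is balanced. Now ``$\Rightarrow$'' follows from \ref{Known}(b) and
\ref{OnlyIf}.
\done

\begin{Cor}\label{Finite}
A finite group $G$ satisfies \eqref{star} on all Bockstein spaces if and only if every
prime dividing $|G|$ divides $|\Ab(G)|$.
\end{Cor}
\pf Assume \eqref{star}, and let $p$ be prime to $|\Ab(G)|$. Then
$\Z/p^\infty\notin\sigma(G)$. As $G$ is balanced, $\widetilde H_*(G;\Z/p)=0$. By Swan's
theorem \cite{Sw}, $p$ does not divide $|G|$.

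For the converse put $K=K(G^\sharp,1)$; compare Flores \cite{Fl}, where nullifications of
classifying spaces of finite groups are computed. For $p$ dividing $|G|$, the complex $K$
kills its retract $K(\Z/p,1)$. By \ref{Chach} it kills $K(P,1)$ for every subgroup
$P\subset G$ of prime power order. Let $Y$ be the universal $G$-CW complex for the family
of these subgroups. Its stabilizers belong to the family, and $Y^P$ is contractible for
each member $P$, including $P=1$. Over each cell of $Y/G$, the map from the Borel
construction
$$K(G,1)\simeq Y\times_GEG\to Y/G$$
has fiber of the form $K(P,1)$. So this map is a $K$-equivalence.

The space $Y/G$ is simply connected, since the stabilizers generate $G$. If $P$ is a Sylow
$p$-subgroup, then $Y$ is $P$-equivariantly contractible, so $Y/P$ is contractible. By the
transfer, $\widetilde H_*(Y/G;\Z_{(p)})=0$. This holds for all primes $p$. Hence $Y/G$ is
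contractible, and \ref{MainAll} applies.
\done

\begin{Rem}
The classes of groups in \ref{MainFin} and \ref{MainAll} are different. By Leary and
Nucinkis \cite{LN}, there is a group $G$ with a torsion-free subgroup of index $2$ whose
universal proper $G$-complex has orbit space homotopy equivalent to
$M=\Sigma\mathbf RP^2$. As $M$ is simply connected, $G$ is generated by involutions, so it
is tame. As $\widetilde H_*(G;\Z[\frac12])=\widetilde H_*(M;\Z[\frac12])=0$, it is balanced
and $G^\sharp=\Z/2\oplus\Z/2^\infty$. The map $K(G,1)\to M$ is a
$K(G^\sharp,1)$-equivalence, as in the proof of \ref{Finite}. By Miller's theorem
\cite{Mi}, finite-dimensional complexes are $K(\Gamma,1)$-null for all locally finite
groups $\Gamma$. So $K(G^\sharp,1)$ does not kill $K(G,1)$.
\end{Rem}

All our positive results apply to compacta. The counterexamples obtained from
\ref{Realization} need not be compact, however, and we leave the following question open.

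\begin{Problem}
Which groups satisfy \eqref{star} on all compacta?
\end{Problem}

\end{document}
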